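\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rad}{\mathfrak{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Nonanticipative Test Channels and the Contraction Inequality for Sequential Rademacher Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The effect of a Lipschitz map on sequential Rademacher complexity is studied by means of nonanticipative test channels and filtering. For the classical complexity such a map costs nothing. In the sequential case, Rakhlin, Sridharan and Tewari bounded the cost after $n$ rounds by a factor $O(\ln^{3/2}n)$, and left open whether this factor can be removed. It is shown that it cannot. The best factor lies between $c\ln n/(\ln\ln n)^{5/2}$ and $C\ln n$. Consequently, no entropy integral or other functional that decreases under contractions characterizes the sequential complexity up to constants. Finally, an example is solved up to constants: a single rectified linear unit in dimension $d$ has sequential complexity of order $\sqrt{n\ln(1+\min\{n,d\})}$.
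\end{abstract}

\section{Introduction}

The contraction inequality of Ledoux and Talagrand \cite{LT} states that composing a class of functions with a $1$-Lipschitz map does not increase its Rademacher complexity. It is the standard tool for removing a loss function or an activation function from a bound in statistical learning.

Online learning needs a nonanticipative version of this theory. There, each sample point may depend on the earlier random signs, and minimax regret is governed by the sequential Rademacher complexity of Rakhlin, Sridharan and Tewari \cite{RST1,RST2}. They proved a sequential contraction inequality with an additional factor $O(\ln^{3/2}n)$, and left open whether any such factor is needed. Block, Dagan and Rakhlin \cite{BDR} developed sequential majorizing measures and obtained a sharp contraction inequality under additional assumptions on the complexity of the class. For general classes, we know of no improvement of the factor $\ln^{3/2}n$, and of no lower bound that grows with $n$.

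In this paper the question is answered, and the best factor is determined up to a power of $\ln\ln n$. The method comes from nonanticipative rate distortion theory \cite{GP}, in the form given by Charalambous, Stavrou and Ahmed \cite{CSA}. In that work the observations of a filter are not prescribed. They are produced by an auxiliary channel, which is fed with the current estimation error and is designed to balance information against distortion. We apply this design to the function that attains the supremum in the complexity.

Several other ideas are borrowed. Chaining with information in place of covering numbers appears, for fixed sample points, in \cite{AAV} and in the rate distortion integral of Liu \cite{Liu}. Lemma~\ref{lem:link} is a form of the conservation law for directed information \cite{MM}. Bounding a gain by the movement of a posterior is familiar from martingale cotype \cite{Pisier,SST} and from the information ratio \cite{RVR}. The use of indicators of branches of a tree goes back to James \cite{James}.

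The main results are the following.
\begin{description}
\item[(1)] A class for which contraction increases the sequential complexity by a factor of order at least $\ln n/(\ln\ln n)^{5/2}$;
\item[(2)] A contraction inequality with factor $O(\ln n)$ for all classes;
\item[(3)] The exact order of the worst contraction of Euclidean linear predictors, attained by a single rectified linear unit.
\end{description}
Before the formal statements, we describe the two mechanisms involved.

\subsection{Contraction for Adaptive Sample Points}
The classical proof changes one sign at a time. It breaks down in the sequential case, because a change of one sign moves all later sample points. The class in (1) shows that this obstruction is real.

Its members are assignments of bits to the vertices of a tree with $K$ levels. A sample point reads bits on many levels at once, with geometrically separated amplitudes. The bit of a vertex is read at full amplitude only if the sample point already names the bits of half of its descendants. Thus fine bits must be settled before coarse ones. On the other hand, each bit is multiplied by a pseudorandom sign that depends on the bits of its ancestors. Thus a linear functional profits from fine bits only after the coarse bits are nearly settled. These requirements conflict, and only a polylogarithmic number of levels can be exploited. A Lipschitz map can discard the signs, after which all $K$ levels can be exploited.

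\subsection{Nonanticipative Reconstruction and Filtering}
Let $f$ be the maximizing function, regarded as a random source, and let $x_t$ be the sample point of round $t$. We reconstruct $f(x_t)$ from the past signs and the past outputs of a test channel. A reconstruction that used only the past signs would be uncorrelated with the next sign, and so would every function of it. The rate of the channel measures how far this property fails. If the channel carries the estimation error, then its outputs are themselves fair signs. Hence its rate and its distortion are both controlled by the complexity of the original class.

The paper is organized as follows. Section~\ref{sec:form} formulates the problem. Section~\ref{sec:exist} constructs the class and bounds its contracted complexity from below. Section~\ref{sec:nec} bounds its own complexity from above. Section~\ref{sec:real} realizes the test channels that give the upper bound, and Section~\ref{sec:ex} treats linear predictors.

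\section{Formulation of the Sequential Contraction Problem}\label{sec:form}

The notation is collected in Table~\ref{tab}.
\begin{table}[htbp]\caption{Table of Notation}\label{tab}
\centering
\begin{tabular}{r p{9cm}}
\toprule
$\eps^t=(\eps_1,\ldots,\eps_t)$ & Independent uniform signs\\
$\X$, $\F$ & A set, and a uniformly bounded class of real functions on it\\
$\mathbb{D}(\cdot\|\cdot)$ & Relative entropy, in nats\\
$u_+$ & $\max\{u,0\}$\\
$c,\ C$ & Positive absolute constants\\
$A\lesssim B$ & $A\le CB$\\
\bottomrule
\end{tabular}
\end{table}

\begin{definition}\cite{RST1}
A \emph{strategy} is a sequence of maps $x_t=x_t(\eps^{t-1})\in\X$, $t=1,\ldots,n$. The \emph{sequential Rademacher complexity} of $\F$ is
\[
\Rad_n(\F)\triangleq\sup_{\text{strategies}}\E\sup_{f\in\F}\sum_{t=1}^n\eps_tf(x_t).
\]
For a family $\varphi=(\varphi_x)_{x\in\X}$ of $1$-Lipschitz maps of $\mathbb{R}$ with bounded $\varphi_x(0)$, let $\varphi\circ\F$ consist of the functions $x\mapsto\varphi_x(f(x))$, $f\in\F$. The \emph{contraction constant} $\mathsf{C}_n$ is the least number such that $\Rad_n(\varphi\circ\F)\le\mathsf{C}_n\Rad_n(\F)$ for all $\X$, $\F$ and $\varphi$.
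\end{definition}

\begin{theorem}\label{thm:main}
$(${\bf Sequential Contraction}$)$ For all sufficiently large $n$,
\[
c\,\frac{\ln n}{(\ln\ln n)^{5/2}}\le\mathsf{C}_n\le17\lceil\log_2n\rceil+10.
\]
The lower bound holds for finite classes with values in $[-1,1]$, and for a single map $\varphi$ that depends on neither $x$ nor $n$.
\end{theorem}

\begin{remark}
Let $\Gamma_n$ be any functional such that $\Gamma_n(\varphi\circ\F)\le\Gamma_n(\F)$ and $\Rad_n\le\Gamma_n\le A\Rad_n$ for all classes. Then $A\ge\mathsf{C}_n$. The first property holds for functionals built monotonically from sequential covers or fractional covers \cite{RST1,BDR}, since $\varphi$ maps a cover to a cover. Thus the majorizing measure theorem \cite{Tal} has no sequential analogue of this form, and every such bound loses a factor $(\ln n)^{1-o(1)}$ on some class.
\end{remark}

We repeatedly use Khintchine's inequality in the form
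\begin{equation}\label{eq:khin}
\E(\eps_1+\cdots+\eps_m)_+\ge\sqrt{m/8}.
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[1)] $\Rad_n(\F)$ is nondecreasing in $n$, and $\Rad_n(\F)\ge\sqrt{n/8}\,|f(x)-f'(x)|$ for all $f,f'\in\F$ and $x\in\X$.
\item[2)] Let $(\G_t)$ be a filtration. Let $x_t$ be $\G_{t-1}$-measurable and finitely valued, and let $Y_t$ be a $\G_t$-measurable sign with $\E[Y_t|\G_{t-1}]=0$. Then $\E\sup_f\sum_tY_tf(x_t)\le\Rad_n(\F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix.
\end{proof}

To bound a complexity from above, it suffices to fix a strategy and an arbitrary \emph{selection} $f=f(\eps^n)\in\F$, and to bound the expected sum at this $f$. We do so throughout, and we write $u_t\triangleq f(x_t)$.

\subsection{Nonanticipative Test Channels}
\begin{definition}
A \emph{test channel} consists of a conditional distribution $P_{Y^n|\eps^n}$, a nonanticipative reference kernel $\overrightarrow{q}\triangleq\otimes_{t=1}^nq_t(dy_t;y^{t-1},\eps^{t-1})$, and a \emph{filter} $\hat u_t$, which is an integrable function of $(\eps^{t-1},Y^{t-1})$. Its \emph{rate} is $I\triangleq\E\,\mathbb{D}(P_{Y^n|\eps^n}\|\overrightarrow{q})$. The \emph{trivial} channel has no output, filter $0$ and rate $0$.
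\end{definition}

\begin{lemma}\label{lem:link}
Let two test channels, with filters $\hat u,\hat u'$ and rates $I,I'$, be conditionally independent given $\eps^n$. There are random variables $\beta_t\in[-1,1]$ such that $\E\sum_t\beta_t^2\le2(I+I')$ and
\[
\E\sum_t\eps_t\big[\varphi_{x_t}(\hat u'_t)-\varphi_{x_t}(\hat u_t)\big]\le\E\sum_t|\beta_t|\,|\hat u'_t-\hat u_t|.
\]
\end{lemma}
\begin{proof}
Let $\beta_t\triangleq\E[\eps_t|\eps^{t-1},Y^{t-1},Y'^{\,t-1}]$. The bracket is a function of the conditioning variables, which gives the displayed inequality. Let $P$ be the law of $(\eps^n,Y^n,Y'^{\,n})$. Let $Q$ be the law obtained when the two channels are replaced by their reference kernels. Then $\mathbb{D}(P\|Q)=I+I'$. The reference kernels are nonanticipative, so under $Q$ the sign $\eps_t$ is uniform given $(\eps^{t-1},Y^{t-1},Y'^{\,t-1})$. The chain rule and Pinsker's inequality give $\mathbb{D}(P\|Q)\ge\frac12\E\sum_t\beta_t^2$.
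\end{proof}

\subsection{The Filter of the Selection}
Let $\F$ be finite. For $A\subset\F$ define
\[
p_t(A)\triangleq\mathbb{P}(f\in A|\eps^t),\qquad p_t^*(A)\triangleq\max_{0\le s\le t}p_s(A),\qquad\Delta_t(A)\triangleq\E\big[\eps_t\one\{f\in A\}|\eps^{t-1}\big].
\]
Then $p_t=p_{t-1}+\eps_t\Delta_t$ and $|\Delta_t(A)|\le p_{t-1}(A)$. In particular, $p_t\le2p_{t-1}$. We use the convention $0/0=0$.

\begin{lemma}\label{lem:filter}
Let $\mathcal{P}$ be a partition of $\F$ and let $0<\eta\le1$. Stopping times refer to the signs and are at most $n$.
\begin{enumerate}
\item[1)] $\E\sum_t\sum_{A\in\mathcal{P}}\Delta_t(A)^2\one\{p_{t-1}(A)\le\eta\}\le4\eta$.
\item[2)] $\E\sum_t\sum_{A\in\mathcal{P}}\frac{\Delta_t(A)^2}{p_{t-1}(A)}\one\{p_{t-1}(A)>\eta\}\le6\ln(1+1/\eta)$.
\item[3)] If $\sigma$ is a stopping time and the set $A$ is determined by $\eps^\sigma$, then
\[
\E\Big[\sum_{t>\sigma}\frac{\Delta_t(A)^2}{p_{t-1}(A)}\,\Big|\,\eps^\sigma\Big]\le2p_\sigma(A)\ln\frac1{p_\sigma(A)}.
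\]
\item[4)] If $\tau_A$, $A\in\mathcal{P}$, are stopping times and $Z\triangleq\sum_{A\in\mathcal{P}}p_{\tau_A}(A)$, then $\E Z^m\le m!$ for all integers $m\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix.
\end{proof}

\section{Existence of a Class with Large Contraction}\label{sec:exist}

\subsection{Construction of the Class}
Let $K$ be a sufficiently large integer. Let $b$ be the power of $16$ in $[K^6,16K^6)$, and set
\[
\theta\triangleq K^{-2},\qquad\eta\triangleq K^{-5}.
\]
Take the complete $b$-ary tree with levels $0,\ldots,K$, the root being on level $0$. Number its vertices $1,\ldots,N$ in depth-first order, each vertex preceding its descendants. Then $b^K\le N\le2b^K$. The subtree of a vertex on level $k$ is an interval of length $\ell_k\triangleq1+b+\cdots+b^{K-k}$.

For a vertex $v$ on level $k<K$, let $J_v$ be the union of the subtrees of its first $b/2$ children. This is an interval of length $m_k\triangleq(b/2)\ell_{k+1}$. Put $\alpha_k\triangleq b^{(K-k)/2}$. The $\alpha_k$ are distinct powers of $4$, and
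\begin{equation}\label{eq:alpha}
\alpha_k^2\le2m_k.
\end{equation}

Choose signs $\chi_j(\kappa)$, for $1\le j\le b$ and binary strings $\kappa$ of length less than $K$, such that
\begin{equation}\label{eq:pad}
\Big|\sum_{j\le J}\chi_j(\kappa)\chi_j(\kappa')\Big|\le\frac{\theta b}2\qquad\text{for all }J\le b\text{ and all distinct }\kappa,\kappa'\text{ of equal length}.
\end{equation}
By Hoeffding's inequality, independent uniform signs violate (\ref{eq:pad}) with probability at most $2b\,4^Ke^{-\theta^2b/8}\le32K^64^Ke^{-K^2/8}<1$. So such signs exist.

The class $\F_K$ is indexed by $f\in\{0,1\}^N$, and a selection is regarded as taking values in this index set. A binary string of length at most $N$ is identified with the set of $f$ that begin with it.

A sample point is a pair $x=(y,\pi)$, where $y$ is a leaf and $\pi\in\{0,1\}^N$. Let $v_0,\ldots,v_K=y$ be the path from the root to $y$. A level $k\in\{1,\ldots,K-1\}$ is \emph{active} if $v_{k+1}$ is among the last $b/2$ children of $v_k$. A \emph{term} of $x$ is a triple $(k,\kappa,i)$ with $k$ active, $\kappa\in\{0,1\}^k$ and $i\in J_{v_k}$. Each term defines two strings.
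\begin{enumerate}
\item[1)] Its \emph{address} $z$ is obtained from $\pi_1\ldots\pi_i$ by writing $\kappa$ in the positions $v_0,\ldots,v_{k-1}$ and writing $1$ in the position $v_k$.
\item[2)] Its \emph{anchor} $a$ is the prefix of $z$ of length $v_{k-1}$. It does not depend on $i$, and $z\subset a$ as sets.
\end{enumerate}
The intervals $J_{v_k}$ of the active levels are disjoint. Hence distinct terms have distinct addresses.

\begin{definition}
Let $j_k$ be the rank of $v_k$ among its siblings. The value of $f\in\F_K$ at $x$ is
\begin{equation}\label{eq:class}
f(x)\triangleq\sum_{\text{terms }(k,\kappa,i)\text{ of }x}\frac{\alpha_k}{m_k}\,\chi_{j_k}(\kappa)\,\one\{f\in z\}.
\end{equation}
\end{definition}

\subsection{The Contraction and Its Complexity}
For finitely supported digit sequences $d_j\in\{-1,0,1\}$, $j\in\mathbb{Z}$, put
\[
\varphi\Big(\sum_jd_j4^j\Big)\triangleq\frac14\sum_j|d_j|4^j.
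\]
Suppose that $J$ is the largest index at which two digit sequences differ. Their sums then differ by at least $4^J-2\cdot4^J/3=4^J/3$, while the right-hand sides differ by at most $4^J/3$. So $\varphi$ is well defined and $1$-Lipschitz. We extend it to a $1$-Lipschitz map of $\mathbb{R}$.

\begin{theorem}\label{thm:lower}
If $n\ge b^K$, then $\Rad_n(\varphi\circ\F_K)\ge\frac{K-1}{16}\sqrt{nb^K/2}$.
\end{theorem}
\begin{proof}
Let $r\triangleq\lfloor n/b^K\rfloor\ge n/(2b^K)$. By Lemma~\ref{lem:basic}-1), it suffices to use $rb^K$ rounds. The strategy visits the leaves $y$ in order and stays at each of them for $r$ rounds.

For a vertex $v$ on level $k\in\{1,\ldots,K-1\}$, let $S_v$ be the sum of $\eps_t$ over the rounds in which $v_k=v$ and $k$ is active. There are $rb^{K-k}/2$ such rounds. Select $f_v\triangleq\one\{S_v>0\}$, and $f_v\triangleq0$ at the root and the leaves.

At the leaf $y$, the strategy sets $\pi_v=f_v$ for every $v<y$ that is not an ancestor of $y$, and $\pi_v=0$ otherwise. The whole subtree of such a $v$ precedes $y$. Hence $f_v$ is already determined, and the strategy is nonanticipative.

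Let $k$ be active and $i\in J_{v_k}$. The ancestors of $y$ in $\{1,\ldots,i\}$ are exactly $v_0,\ldots,v_k$. Therefore $f\in z$ if and only if $\kappa=(f_{v_0},\ldots,f_{v_{k-1}})$ and $f_{v_k}=1$. It follows that
\[
f(x_t)=\sum_{k\text{ active}}\pm\alpha_kf_{v_k},\qquad\varphi(f(x_t))=\frac14\sum_{k\text{ active}}\alpha_kf_{v_k}.
\]
Level $k$ has $b^k$ vertices, so (\ref{eq:khin}) gives
\[
\E\sum_t\eps_t\varphi(f(x_t))=\frac14\sum_{k=1}^{K-1}\alpha_k\sum_{v\text{ on level }k}\E(S_v)_+\ge\frac14\sum_{k=1}^{K-1}\alpha_kb^k\sqrt{\frac{rb^{K-k}}{16}}=\frac{K-1}{16}b^K\sqrt r.\qedhere
\]
\end{proof}

\section{Necessity of the Logarithmic Factor}\label{sec:nec}

In this section the complexity of $\F_K$ itself is bounded, over all strategies.

\begin{theorem}\label{thm:linear}
For every $n$, $\Rad_n(\F_K)\lesssim(\ln K)^{3/2}\sqrt{nN}$.
\end{theorem}

Fix a strategy and a selection. Since $x_t$ is determined by $\eps^{t-1}$, (\ref{eq:class}) gives
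\begin{equation}\label{eq:gain}
\E\sum_t\eps_tf(x_t)=\E\sum_t\sum_{\text{terms of }x_t}\frac{\alpha_k}{m_k}\,\chi_{j_k}(\kappa)\,\Delta_t(z).
\end{equation}
For each string $a$, let $\tau_a$ be the first $t\ge0$ with $p_t(a)>\theta$, and let $\tau_a=n$ if there is none. The terms of round $t$ are divided into three kinds.
\begin{enumerate}
\item[1)] $t\le\tau_a$;
\item[2)] $t>\tau_a$ and $p_{t-1}(z)\le\eta$;
\item[3)] $t>\tau_a$ and $p_{t-1}(z)>\eta$.
\end{enumerate}
Let $G_1,G_2,G_3$ be their contributions to (\ref{eq:gain}). Theorem~\ref{thm:linear} is the sum of the next three lemmas.

For a vertex $v$, let $Z_v$ be the sum of $p_{\tau_a}(a)$ over the strings $a$ of length $v$. Lemma~\ref{lem:filter}-4) gives $\E Z_v\le1$, $\E Z_v^2\le2$ and $\E e^{Z_v/2}\le2$. By Jensen's inequality,
\begin{equation}\label{eq:Zmax}
\E\max_vZ_v\le2\ln(2N)\lesssim K^2.
\end{equation}

The first lemma shows that the signs $\chi$ cancel as long as the anchors are unlikely.

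\begin{lemma}
$G_1\le\sqrt{8nN}$.
\end{lemma}
\begin{proof}
Fix a level $k$. Let $v$ be a vertex on level $k-1$, and let $V$ consist of $v$ and its ancestors. For a proper descendant $i$ of $v$, let $j(i)$ be the rank of the child of $v$ whose subtree contains $i$.

Let $w$ be an assignment of bits to $\{1,\ldots,i\}\setminus V$. For $\kappa\in\{0,1\}^k$, let $z(w,\kappa)$ be the string obtained by filling $V$ with $\kappa$, and let $a=a(w,\kappa)$ be its prefix of length $v$. Define the martingale
\[
U_t(w)\triangleq\sum_{\kappa:\ \tau_a>0}\chi_{j(i)}(\kappa)\,p_{t\wedge\tau_a}\big(z(w,\kappa)\big).
\]
The condition $\tau_a>0$ is deterministic. The increments of $U_t(w)$ are $\eps_tD_t(w)$, where
\[
D_t(w)\triangleq\sum_\kappa\chi_{j(i)}(\kappa)\one\{t\le\tau_a\}\Delta_t\big(z(w,\kappa)\big).
\]
In round $t$, the level-$k$ terms of the first kind add up to $\alpha_k/m_k$ times a sum of $m_k$ distinct quantities $D_t(w)$, one for each $i\in J_{v_k}$. By (\ref{eq:alpha}) and the Cauchy--Schwarz inequality, level $k$ contributes to $G_1$ at most
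\begin{equation}\label{eq:G1}
\Big(2n\,\E\sum_t\sum_{v,i,w}D_t(w)^2\Big)^{1/2}\le\Big(2n\,\E\sum_{v,i,w}U_n(w)^2\Big)^{1/2}.
\end{equation}

Fix $v$ again. For $g\in\{0,1\}^N$ with prefix $a$ of length $v$, put $\nu(g)\triangleq p_{\tau_a}(\{g\})\one\{\tau_a>0\}$. The measure $\nu$ has total mass at most $Z_v$. Since $p_t\le2p_{t-1}$, it satisfies $\nu(a)\le2\theta$ for every string $a$ of length $v$. Expanding the squares, and writing $g_V$ for the restriction of $g$ to $V$, we obtain
\[
\sum_{i,w}U_n(w)^2=\sum_{g,g'}\nu(g)\nu(g')\sum_i\chi_{j(i)}(g_V)\chi_{j(i)}(g'_V)\,\one\big\{g=g'\text{ on }\{1,\ldots,i\}\setminus V\big\}.
\]
The indicator selects an initial segment of the $b\ell_k$ proper descendants of $v$. This segment consists of the subtrees of the first few children, followed by part of one more.

If $g_V\ne g'_V$, then by (\ref{eq:pad}) the inner sum is at most $\ell_k(\theta b/2+1)\le\theta b\ell_k$. If $g_V=g'_V$, it is at most $b\ell_k$, and it vanishes unless $g$ and $g'$ have the same prefix of length $v$. Hence
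\[
\E\sum_{i,w}U_n(w)^2\le b\ell_k\,\E\big[2\theta Z_v+\theta Z_v^2\big]\le4\theta b\ell_k.
\]
There are $b^{k-1}$ choices of $v$, and $b^k\ell_k\le N$. So (\ref{eq:G1}) is at most $\sqrt{8\theta nN}$. Summing over $k$ and using $\theta=K^{-2}$ completes the proof.
\end{proof}

\begin{lemma}
$G_2\lesssim\sqrt{nN}$.
\end{lemma}
\begin{proof}
If $\tau_a<t\le n$, then $p_{\tau_a}(a)>\theta$. Hence, in each round and on each level, at most $\theta^{-1}\max_vZ_v$ values of $\kappa$ have $\tau_a<t$. By (\ref{eq:alpha}), the squared coefficients $(\alpha_k/m_k)^2$ of the terms of the second kind in one round add up to at most $2K\theta^{-1}\max_vZ_v$.

The addresses in one round are distinct. Apply Lemma~\ref{lem:filter}-1) to the strings of each length $1,\ldots,N$. With the Cauchy--Schwarz inequality and (\ref{eq:Zmax}), this gives
\[
G_2\le\big(2nK\theta^{-1}\E\max_vZ_v\big)^{1/2}(4\eta N)^{1/2}\lesssim\big(K^5\eta\,nN\big)^{1/2}=\sqrt{nN}.\qedhere
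\]
\end{proof}

The last lemma uses the fact that a likely address can be uncertain on only a few levels.

\begin{lemma}
$G_3\lesssim(\ln K)^{3/2}\sqrt{nN}$.
\end{lemma}
\begin{proof}
Within round $t$, write $p,p^*,\Delta$ for $p_{t-1},p^*_{t-1},\Delta_t$. Call a term of the third kind \emph{flat} if
\[
p(a)\le2p(z)\qquad\text{and}\qquad p^*(a)\le2p^*(z),
\]
and call it \emph{steep} otherwise. Put $B\triangleq a\setminus z$ for a flat term and $B\triangleq z$ for a steep term. In both cases $|\Delta(z)|\le|\Delta(a)|+|\Delta(B)|$ and $p(a)>\eta$. With sums over the terms of the third kind in round $t$, define
\[
M_t\triangleq\sum\frac{p(B)}{m_k},\qquad Q_t\triangleq\sum\frac{\Delta(B)^2}{p(B)}.
\]
By (\ref{eq:alpha}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:G3}
G_3\le\E\sum_t\sum_{k\text{ active}}\alpha_k\sum_\kappa|\Delta(a)|\one\{p(a)>\eta\}+\E\sum_t\sqrt{2M_tQ_t}.
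\end{equation}

\emph{Step 1: the anchors.} For fixed $t$ and $k$ the anchors are disjoint, so $\sum_\kappa p(a)\le1$. Their length is one of the $b^{k-1}$ vertices on level $k-1$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:filter}-2), level $k$ contributes to the first sum in (\ref{eq:G3}) at most
\[
\alpha_k\big(6nb^{k-1}\ln(1+1/\eta)\big)^{1/2}=\big(6nb^{K-1}\ln(1+1/\eta)\big)^{1/2}.
\]
Since $b\ge K^6$, the total over $k$ is $\lesssim\sqrt{nN}$.

\emph{Step 2: the bound $M_t\le4\log_2(1/\eta)$.} Every term of the third kind satisfies
\begin{equation}\label{eq:mass}
p(B)\le p(z)\log_2\frac{p(a)p^*(a)}{p(z)p^*(z)}.
\end{equation}
Indeed, both $p(a)/p(z)$ and $p^*(a)/p^*(z)$ are at least $1$. For a steep term one of them exceeds $2$. For a flat term, use $\rho-1\le\log_2\rho$ with $\rho=p(a)/p(z)\in[1,2]$.

For $g\in\{0,1\}^N$, let $g|_i$ be its prefix of length $i$, and put
\[
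h_g(i)\triangleq-\log_2\max\{p(g|_i),\eta\}-\log_2\max\{p^*(g|_i),\eta\}.
\]
This function is nondecreasing in $i$ and takes values in $[0,2\log_2(1/\eta)]$. If $g\in z$, the logarithm in (\ref{eq:mass}) equals $h_g(i)-h_g(v_{k-1})$. For given $g$, $k$ and $i$, at most one $\kappa$ has $g\in z$. Writing $p(z)=\sum_{g\in z}p(\{g\})$, we get
\[
M_t\le\sum_gp(\{g\})\sum_{k\text{ active}}\big[h_g(\max J_{v_k})-h_g(v_{k-1})\big].
\]
If $k$ is active and $k'\ge k+2$, then $v_{k'-1}\ge v_{k+1}>\max J_{v_k}$. So the intervals $[v_{k-1},\max J_{v_k}]$ of the active levels of one parity are disjoint. The inner sum is therefore at most $4\log_2(1/\eta)$.

\emph{Step 3: the bound $\E\sum_tQ_t\lesssim N\ln^2K$.} By Lemma~\ref{lem:filter}-2), the steep terms contribute at most $6N\ln(1+1/\eta)$.

For the flat terms, fix a string $z$ of length $i$ and a number $\vartheta\in\{2^{-1},2^{-2},\ldots\}$ with $\vartheta>\eta/2$. Consider the rounds in which $z$ is the address of a flat term and $p^*_{t-1}(z)\in(\vartheta,2\vartheta]$. Let $\Omega_z$ be the event $\{p_n^*(z)>\vartheta\}$. Let $\sigma$ be the first time at which $p_\sigma(z)>\vartheta$, with $\sigma=n$ outside $\Omega_z$. The rounds under consideration occur only on $\Omega_z$, and only after $\sigma$.

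On $\Omega_z$, list the prefixes $a$ of $z$ whose length is a proper ancestor of the vertex $i$ and which satisfy $p^*_\sigma(a)\le4\vartheta$. Call them $a_1\supset\cdots\supset a_r$, where $r\le K$. Put $a_{r+1}\triangleq z$ and $A_j\triangleq a_j\setminus a_{j+1}$. These sets are determined by $\eps^\sigma$, and $\sum_jp_\sigma(A_j)\le4\vartheta$.

In a round under consideration, the anchor satisfies $p^*_\sigma(a)\le p^*_{t-1}(a)\le4\vartheta$, so it is in the list. Hence $B$ is a union of sets $A_j$, and the Cauchy--Schwarz inequality gives
\[
\frac{\Delta_t(B)^2}{p_{t-1}(B)}\le\sum_j\frac{\Delta_t(A_j)^2}{p_{t-1}(A_j)}.
\]
Now apply Lemma~\ref{lem:filter}-3), together with $q\ln(1/q)\le q\ln(K/\vartheta)+\vartheta/K$. Given $\eps^\sigma$, the expected total contribution of these rounds is at most $8\vartheta\ln(K/\vartheta)+2\vartheta\lesssim\vartheta\ln K$.

By Doob's maximal inequality, $\mathbb{P}(\Omega_z)\le p_0(z)/\vartheta$. These probabilities add up to at most $N/\vartheta$ over all strings $z$. Thus each $\vartheta$ contributes $\lesssim N\ln K$, and there are $\lesssim\ln K$ values of $\vartheta$.

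By Steps 2 and 3, the second sum in (\ref{eq:G3}) is $\lesssim(n\ln K)^{1/2}(N\ln^2K)^{1/2}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $K$ be the largest integer with $(16K^6)^K\le n$. Then $b^K\le n$, $K\ge c\ln n/\ln\ln n$ and $\ln K\lesssim\ln\ln n$. Theorems~\ref{thm:lower} and \ref{thm:linear} give
\[
\frac{\Rad_n(\varphi\circ\F_K)}{\Rad_n(\F_K)}\ge\frac{cK}{(\ln K)^{3/2}}.
\]
Dividing $\F_K$ by a power of $4$ puts its values in $[-1,1]$. This only shifts the digits in the proof of Theorem~\ref{thm:lower}, so both estimates scale by the same factor.
\end{proof}

\section{Realization of the Test Channels}\label{sec:real}

We now prove the upper bound in Theorem~\ref{thm:main}. If all members of $\F$ coincide, both complexities vanish. Otherwise, subtract one fixed member of $\F$ from all members, and rescale so that $\sup_{x,f,f'}|f(x)-f'(x)|=1$. Both operations can be absorbed into $\varphi$. Then $|u_t|\le1$, and Lemma~\ref{lem:basic}-1) gives
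\[
R\triangleq\Rad_n(\F)\ge\sqrt{n/8}.
\]
For a gain $\gamma>0$, the distortion function is $\rho_\gamma(e)\triangleq\min\{\gamma e^2,|e|\}$.

\begin{theorem}\label{thm:real}
For every $\gamma>0$ there is a test channel with $|\hat u_t|\le1$ such that
\[
\E\sum_t\rho_\gamma(u_t-\hat u_t)\le4R,\qquad I\le\gamma R.
\]
\end{theorem}
\begin{proof}
The channel is built recursively, and $\G_t$ denotes the $\sigma$-algebra generated by $(\eps^t,Y^t)$. Let $\hat u_t\in[-1,1]$ be a median of $u_t$ given $\G_{t-1}$, and let $e_t\triangleq u_t-\hat u_t$. Let $s_t$ be $\gamma e_t$ truncated to $[-1,1]$. The encoder sends
\[
h_t\triangleq\tfrac12\big(s_t-\E[s_t|\G_{t-1}]\big)\in[-1,1].
\]
The output is a sign $Y_t$ with $\E[Y_t|\eps^n,Y^{t-1}]=h_t$. The reference kernel is uniform.

We have $\E[Y_t|\G_{t-1}]=0$. Therefore Lemma~\ref{lem:basic}-2) gives
\[
R\ge\E\sum_tY_tu_t=\frac12\E\sum_t\operatorname{Cov}(s_t,e_t|\G_{t-1}).
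\]
Condition on $\G_{t-1}$, and let $(s',e')$ be an independent copy of $(s,e)=(s_t,e_t)$. The covariance is $\frac12\E(s-s')(e-e')$. The product is always nonnegative, and it is at least $se+s'e'$ when $ee'\le0$. Given $e$, this event has probability at least $1/2$, because $0$ is a median of $e'$. So the covariance is at least $\frac12\E[se]=\frac12\E\rho_\gamma(e)$. This proves the distortion bound.

A sign with mean $h$ has relative entropy at most $h^2$ from a uniform sign. Also, $s_t^2\le\gamma\rho_\gamma(e_t)$. Hence $I\le\sum_t\E h_t^2\le\frac14\sum_t\E s_t^2\le\gamma R$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $L\triangleq\lceil\log_2n\rceil$ and $\gamma_j\triangleq2^j/\sqrt n$ for $j=0,\ldots,L$. Run the corresponding channels independently given $\eps^n$, and denote their filters by $\hat u^j_t$. We telescope $\varphi_{x_t}(u_t)$ along $0,\hat u_t^0,\ldots,\hat u_t^L,u_t$. The initial term satisfies $\E\,\eps_t\varphi_{x_t}(0)=0$. We use the elementary inequality
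\begin{equation}\label{eq:young}
|\beta|\,|e|\le\beta^2/\gamma+\rho_\gamma(e),\qquad|\beta|\le1.
\end{equation}

By Lemma~\ref{lem:link} with the trivial channel, the first link contributes at most $\sqrt{2\gamma_0Rn}\le3R$.

For the link from $j$ to $j+1$, Lemma~\ref{lem:link} gives $\E\sum_t\beta_t^2\le6\gamma_jR$. Bound $|\hat u^{j+1}_t-\hat u^j_t|$ by the sum of the two estimation errors, and apply (\ref{eq:young}) to each. This link contributes at most
\[
\Big(\frac1{\gamma_j}+\frac1{\gamma_{j+1}}\Big)6\gamma_jR+8R=17R.
\]

By (\ref{eq:young}) with $\beta=1$, the last link contributes at most $n/\gamma_L+4R\le\sqrt n+4R\le7R$. The total is at most $(17L+10)R$.
\end{proof}

\section{Example}\label{sec:ex}

Let $\X$ be the Euclidean unit ball of $\mathbb{R}^d$, and let $\mathcal{L}_d$ consist of the maps $x\mapsto\langle w,x\rangle$ with $\|w\|\le1$. Then $\Rad_n(\mathcal{L}_d)\le\sqrt n$. For this class the test channels can be taken Gaussian, with a Kalman filter as decoder.

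\begin{theorem}\label{thm:ex}
Let $m\triangleq\min\{n,d\}$. Every family $\varphi$ of $1$-Lipschitz maps satisfies
\[
\Rad_n(\varphi\circ\mathcal{L}_d)\lesssim\sqrt{n\ln(1+m)}.
\]
For $\varphi(u)=|u|$ and for $\varphi(u)=u_+$, we also have $\Rad_n(\varphi\circ\mathcal{L}_d)\ge c\sqrt{n\ln(1+m)}$.
\end{theorem}
\begin{proof}
\emph{Channel and decoder.} Fix a strategy and a selection $w$. For $\lambda\ge1$ and $\sigma>0$, let $Y_t\triangleq u_t+\sigma\xi_t$, where the $\xi_t$ are independent standard Gaussian variables, independent of $\eps^n$. Define
\[
W_t\triangleq\sum_{s<t}x_sx_s^{\top},\qquad A_t\triangleq W_t+\lambda\,\mathrm{Id},\qquad\hat u_t\triangleq x_t^{\top}A_t^{-1}\sum_{s<t}x_sY_s.
\]
The reference kernel is $N(\hat u_t,\sigma^2)$. With $V\triangleq\E\sum_t(u_t-\hat u_t)^2$, the rate is $I=V/(2\sigma^2)$. Averaging over the noise gives
\[
V=\E\sum_t\big(\lambda x_t^{\top}A_t^{-1}w\big)^2+\sigma^2\E H(\lambda),\qquad H(\lambda)\triangleq\sum_tx_t^{\top}W_tA_t^{-2}x_t.
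\]
As in the usual analysis of online ridge regression \cite{AW}, the Sherman--Morrison formula gives
\[
w^{\top}A_t^{-1}w-w^{\top}A_{t+1}^{-1}w=\frac{(x_t^{\top}A_t^{-1}w)^2}{1+x_t^{\top}A_t^{-1}x_t}\ge\frac12(x_t^{\top}A_t^{-1}w)^2.
\]
So the first sum in $V$ is at most $2\lambda$. Put $T(\lambda)\triangleq1+\E H(\lambda)$ and choose $\sigma^2\triangleq\lambda/T(\lambda)$. Then $V\le3\lambda$ and $I\le\frac32T(\lambda)$.

\emph{Upper bound.} Use $\lambda=2^j$ for $0\le j\le\lceil\log_2n\rceil$. Telescope from the trivial channel through decreasing $\lambda$ to $u_t$, and apply Lemma~\ref{lem:link} with the Cauchy--Schwarz inequality. For the first link, note that $\E\sum_t\hat u_t^2\lesssim n$ at the largest $\lambda$. The last link contributes at most $\sqrt{3n}$. We obtain
\begin{equation}\label{eq:ridge}
\E\sum_t\eps_t\varphi_{x_t}(u_t)\lesssim\sqrt n+\sum_\lambda\sqrt{\lambda T(\lambda)}.
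\end{equation}
For every $\mu\ge0$ we have $\sum_\lambda\lambda\mu/(\mu+\lambda)^2\le4$. Applying this to the eigenvalues of $W_t$ gives $\sum_\lambda\lambda H(\lambda)\le4n$, and hence $\sum_\lambda\lambda T(\lambda)\le8n$. There are $\lesssim\ln(1+m)$ values $\lambda>n/d^2$. By the Cauchy--Schwarz inequality, they contribute $\lesssim\sqrt{n\ln(1+m)}$ to (\ref{eq:ridge}). For the remaining values,
\[
H(\lambda)\le\sum_tx_t^{\top}A_t^{-1}x_t\le2\ln\frac{\det A_{n+1}}{\det A_1}\le2d\ln(1+n/\lambda).
\]
Their contribution is therefore $\lesssim\sqrt{(n/d)\ln(1+d^2)}\lesssim\sqrt n$.

\emph{Lower bound.} Lemma~\ref{lem:basic}-1) gives the bound $\sqrt{n/8}$ for both maps, so we may assume that $m$ is large. Let $h\triangleq\lfloor\log_2\min\{d,\sqrt n\}\rfloor$ and use the first $2^h$ coordinates. We attach a unit vector $e_S$, supported on $S$, to each dyadic block $S$ of coordinates. For singletons it is the coordinate vector.

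For $l=1,\ldots,h$ in turn, treat each block $S$ of size $2^l$ as follows. Let $S',S''$ be its halves. Play $x_S\triangleq(e_{S'}+e_{S''})/\sqrt2$ for $r_l\triangleq\lfloor n2^{l-h}/h\rfloor\ge1$ rounds, and let $\Sigma_S$ be the sum of the signs of these rounds. Set $e_S\triangleq x_S$ if $\Sigma_S>0$, and $e_S\triangleq(e_{S'}-e_{S''})/\sqrt2$ otherwise. At most $n$ rounds are used.

Select as $w$ the vector attached to the largest block. Its restriction to $S$ is $\pm2^{(l-h)/2}e_S$. Hence $|\langle w,x_S\rangle|=2^{(l-h)/2}\one\{\Sigma_S>0\}$, and (\ref{eq:khin}) gives
\[
\E\sum_t\eps_t|\langle w,x_t\rangle|\ge\sum_{l=1}^h2^{h-l}\,2^{(l-h)/2}\sqrt{r_l/8}\ge\frac14\sqrt{nh}.
\]
Since $u_+=(u+|u|)/2$ and $\E\|\sum_t\eps_tx_t\|\le\sqrt n$, the same selection gives at least $\frac18\sqrt{nh}-\frac12\sqrt n$ for $u_+$. Finally, $h\ge c\ln(1+m)$.
\end{proof}

\begin{remark}
For a class with values in $[-1,1]$, labels in $[-1,1]$ and absolute loss, the minimax regret of online regression lies between $\Rad_n$ and $2\Rad_n$ \cite{RST2}. So the minimax regret of a single rectified linear unit is of order $\sqrt{n\ln(1+\min\{n,d\})}$. For linear predictors it is of order $\sqrt n$. With fixed sample points, both classes have Rademacher complexity at most $\sqrt n$.
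\end{remark}

\section{Conclusion}
This paper shows that the contraction inequality does not extend to sequential Rademacher complexity with a constant factor. The best factor is $(\ln n)^{1-o(1)}$ for general classes, and of order $\sqrt{\ln n}$ for Euclidean linear predictors in high dimension. The upper bounds are obtained by realizing nonanticipative test channels, and the general lower bound by analyzing the filter of the maximizing function. The two sides of Theorem~\ref{thm:main} differ by a factor $(\ln\ln n)^{5/2}$, which is not resolved here.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:basic}}
1) By Jensen's inequality, an additional final round cannot decrease the expected supremum. If the same $x$ is played in every round and $S\triangleq\sum_t\eps_t$, then $\E\max\{Sf(x),Sf'(x)\}=|f(x)-f'(x)|\,\E S_+$. Now apply (\ref{eq:khin}).

2) For a bounded function $g$ on $\F$, let $V_t(g)$ be the supremum of $\E\sup_f\big[g(f)+\sum_{s>t}\eps_sf(x_s)\big]$ over strategies for the rounds $t+1,\ldots,n$. Write $\hat x$ for the map $f\mapsto f(x)$. Then, for every $x$,
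\[
V_{t-1}(g)\ge\tfrac12V_t(g+\hat x)+\tfrac12V_t(g-\hat x).
\]
Hence $V_t\big(\sum_{s\le t}Y_s\hat x_s\big)$ is a supermartingale. Its initial value is $\Rad_n(\F)$, and its final value is $\sup_f\sum_tY_tf(x_t)$.

\subsection{Proof of Lemma~\ref{lem:filter}}
Write $p=p_{t-1}(A)$ and $\Delta=\Delta_t(A)$. For a convex function $\psi$, the conditional expected increment of $\psi(p_t(A))$ is
\[
\delta\triangleq\tfrac12\psi(p+\Delta)+\tfrac12\psi(p-\Delta)-\psi(p)\ge0,
\]
and $p\pm\Delta\in[0,2p]$.

1) Let $\psi(s)=s^2$ for $s\le2\eta$, and $\psi(s)=4\eta s-4\eta^2$ for $s>2\eta$. Then $\delta=\Delta^2$ when $p\le\eta$. Since $0\le\psi(s)\le4\eta s$, the expected increments add up to at most $4\eta$ over all $t$ and $A$.

2) Let $\psi(s)=\int_0^s\ln(1+r/\eta)\,dr$. When $p>\eta$, we have $\psi''\ge1/(3p)$ on $[0,2p]$, so $\delta\ge\Delta^2/(6p)$. Conclude as in 1), using $0\le\psi(s)\le s\ln(1+1/\eta)$ on $[0,1]$.

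3) Let $\psi(s)=s\ln s$. Pinsker's inequality gives $\delta\ge\Delta^2/(2p)$. Sum over $t>\sigma$ and use $\psi\le0$ on $[0,1]$.

4) This is the classical energy inequality \cite{Garsia}. For any stopping time $\sigma$, optional sampling gives
\[
\E\Big[\sum_{A:\ \tau_A\ge\sigma}p_{\tau_A}(A)\,\Big|\,\eps^\sigma\Big]=\sum_{A:\ \tau_A\ge\sigma}p_\sigma(A)\le1.
\]
Moreover, $Z^m\le m!\sum\prod_{j=1}^mp_{\tau_{A_j}}(A_j)$, where the sum is over all $(A_1,\ldots,A_m)$ with $\tau_{A_1}\le\cdots\le\tau_{A_m}$. Remove the factors one at a time, starting from the last, by applying the preceding display with $\sigma=\tau_{A_{j-1}}$, and finally with $\sigma=0$.

\end{document}
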